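\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\G}{\Gamma}
\newcommand{\N}{\mathbb N}
\newcommand{\gen}[1]{\langle #1\rangle}
\title{Decidable \& undecidable properties of subgroups of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the isomorphism-invariant properties of finitely generated subgroups which can be decided in every torsion-free hyperbolic group. For subgroups given by two generators, every property can be decided. For subgroups given by $k\geq 3$ generators, a property can be decided only if it takes the same value on all noncyclic $k$-generated subgroups of torsion-free hyperbolic groups.

In particular, there is a torsion-free hyperbolic group in which no algorithm decides whether three elements generate an immutable subgroup. This settles a question of Groves and Wilton.
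\end{abstract}

\section{Introduction}

In recursion theory, Rice's theorem says that no nontrivial property of partial recursive functions can be decided from a program \cite{Rice}. Its classical counterpart in group theory is the theorem of Adian and Rabin \cite{Adian, Rabin}, according to which Markov properties cannot be decided from a finite presentation. The same question can be asked about the subgroups of a given group. By a \textit{property} we mean a class of groups closed under isomorphism. Given a finitely generated group $\G$, a property $\mathcal P$ is said to be \textit{$k$-decidable in $\G$} if some algorithm takes $k$ words in the generators of $\G$ and decides whether the subgroup they generate has $\mathcal P$. The algorithm may depend on $\G$ and on $\mathcal P$ in an arbitrary way.

Hyperbolic groups have many good algorithmic features; for instance, their isomorphism problem is solvable \cite{DG}. Their subgroups behave differently. Rips showed that every finitely presented group is the quotient of a hyperbolic group by a finitely generated normal subgroup $N$, and deduced that the membership problem can be unsolvable \cite{Rips}. Baumslag, Miller and Short used this construction to prove that several properties of subgroups, among them finite presentability, can be undecidable \cite{BMS}. The subgroups obtained by pulling back from the quotient all contain $N$. Hence their isomorphism types cannot be prescribed, and none of them splits as a nontrivial free product.

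Splittings matter in the study of equations. Following Groves and Wilton \cite{GW1}, a finitely generated subgroup of a torsion-free hyperbolic group $\G$ is \textit{immutable} if it has only finitely many conjugacy classes of embeddings into $\G$. Together with free groups, immutable subgroups are the pieces from which $\G$-limit groups are built in Sela's theory \cite{Sela}. Groves and Wilton proved that the tuples of $\G$ which generate immutable subgroups form a recursively enumerable set.

In the same paper they asked whether this set is recursive \cite[Question 7.9]{GW1}. In 2017 they showed that there is no algorithm when a presentation of $\G$ is part of the input \cite{GW2}, which left open the question for a fixed group. We give a negative answer, as a special case of a Rice theorem for subgroups of hyperbolic groups.

Our first result says that any noncyclic subgroup can be made algorithmically indistinguishable from a free group.

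\begin{thm}\label{main1}
Let $k\geq 3$ and let $A$ be a noncyclic $k$-generated subgroup of a torsion-free hyperbolic group $G$. Let $S\subseteq\N$ be recursively enumerable. Then there exist a torsion-free hyperbolic group $\G$ containing $G$ and a computable sequence $(\bar h_n)_{n\in\N}$ of $k$-tuples of $\G$ such that:

$(1)$ if $n\in S$, then $\bar h_n$ generates $A$;

$(2)$ if $n\notin S$, then $\bar h_n$ is a basis of a free subgroup of rank $k$.
\end{thm}

Denote by $\mathcal S_k$ the class of noncyclic groups which can be generated by $k$ elements and which embed in some torsion-free hyperbolic group.

\begin{thm}\label{main2}
Let $k\geq 3$. A property is $k$-decidable in every torsion-free hyperbolic group if and only if it holds for all groups in $\mathcal S_k$ or for none of them.
\end{thm}

Thus all that one can decide in general about the isomorphism type of a subgroup is whether it is trivial, infinite cyclic, or neither. No Markov hypothesis is needed; for example, the theorem applies to having finite abelianization, which is decidable from a finite presentation. For freeness, an undecidability result in the setting of integral matrices has recently been obtained in \cite{Mat}.

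The bound $k\geq 3$ is optimal. Delzant proved that a torsion-free hyperbolic group has only finitely many conjugacy classes of nonfree two-generated subgroups \cite{Delzant}. Using the Nielsen methods of Kapovich and Weidmann \cite{KW} and of Arzhantseva \cite{Arz}, we give the following algorithmic complement.

\begin{thm}\label{main3}
In a torsion-free hyperbolic group, every property is $2$-decidable.
\end{thm}

Applying Theorem \ref{main1} to a closed hyperbolic $3$-manifold group, we get the answer to the question of Groves and Wilton.

\begin{thm}\label{main4}
There exists a torsion-free hyperbolic group $\G$ such that the set of triples of $\G$ which generate an immutable subgroup is not recursive.
\end{thm}

The plan is the following. Section 2 collects what we use about hyperbolic groups, small cancellation and register machines. Section 3 treats two-generated subgroups and contains the proof of Theorem \ref{main3}. In Section 4 we build a hyperbolic group in which certain conjugates of one free subgroup either lie in a second free subgroup or generate a free product with it. Theorems \ref{main1}, \ref{main2} and \ref{main4} are deduced in Section 5.

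\section{Prerequisites}

Our general references are \cite{BH, CDP} for hyperbolic groups and \cite{LS} for HNN-extensions and small cancellation theory. We write $g^c=c^{-1}gc$. A word is \textit{positive} if it contains no inverse letter; the empty word is positive.

\subsection{Hyperbolic groups}

Let $\G$ be a noncyclic torsion-free hyperbolic group with a fixed finite generating set. We denote by $|g|$ the word length and by $(g\cdot h)$ the Gromov product based at $1$. The boundary $\partial\G$ is compact and has no isolated point.

Let $g\neq 1$. Then $j\mapsto g^j$ is a quasigeodesic, and its endpoints $g^+,g^-$ are the only fixed points of $g$ in $\partial \G$. The group $\gen g$ acts freely and properly discontinuously on $\partial\G\setminus\{g^+,g^-\}$. The stabilizer of either of these two points is the centralizer of $g$, which is cyclic and malnormal. Every noncyclic subgroup of $\G$ contains a free group of rank $2$.

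We will use the \textit{convergence property} \cite{Bow1}. Every sequence of distinct elements of $\G$ has a subsequence $(\gamma_n)$ such that $\gamma_n$ and $\gamma_n^{-1}$ converge to points $\xi^+$ and $\xi^-$ of $\partial\G$, possibly equal. For any neighborhoods $U^\pm$ of $\xi^\pm$ and all large $n$, we then have
$$
\gamma_n(\partial\G\setminus U^-)\subseteq U^+,\qquad \gamma_n^{-1}(\partial\G\setminus U^+)\subseteq U^-.
$$

We need three further results.

\begin{thm}\label{arz}\emph{\cite{Arz}, see also \cite{KW}} Let $\G$ be a hyperbolic group and $k\geq 1$. There exists $M$ such that every $k$-tuple of $\G$ either generates a free quasiconvex subgroup, or is Nielsen equivalent to a tuple containing a conjugate of an element of length at most $M$. \qed
\end{thm}

\begin{thm}\label{kap}\emph{\cite[Theorem C]{Kap}} Every noncyclic subgroup of a torsion-free hyperbolic group $G$ contains a free group of rank $2$ which is malnormal and quasiconvex in $G$. \qed
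\end{thm}

\begin{thm}\label{comb} Let $G$ and $G_0$ be hyperbolic groups with a common subgroup $E$ which is malnormal and quasiconvex in $G$. Then $G*_EG_0$ is hyperbolic.
\end{thm}

\begin{proof}
The group $G$ is hyperbolic relative to $E$ \cite[Theorem 7.11]{Bow2}. Hence $G*_EG_0$ is hyperbolic relative to $G_0$ \cite[Theorem 0.1(2)]{Dah}, and so it is hyperbolic \cite[Corollary 2.41]{Osin}.
\end{proof}

No assumption is made here on the embedding of $E$ in $G_0$. Dani and Riley use this combination theorem, with malnormal quasiconvex free subgroups, to transfer distortion from free subgroups to hyperbolic subgroups \cite{DR}. We will use the same gluing in Section 5.

\subsection{Small cancellation words}

Given integers $s, L\geq 1$ and two distinct letters $\alpha,\beta$, set
$$
W_l(\alpha,\beta)=\prod_{j=lL+1}^{lL+L}\big((\alpha\beta)^j\beta\big),\qquad 1\leq l\leq s.
$$
The next lemma is standard. Part (3) is a form of the congruence extension property of \cite{Ols}.

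\begin{lem}\label{words} Fix $s$ and $C$. If $L$ is large enough, the following hold.

$(1)$ Let $r_1,\dots,r_s$ be cyclically reduced words in a finite alphabet $X$. Suppose that $r_l$ is a cyclic permutation of $u_lW_l(\alpha_l,\beta_l)^{-1}$, where $|u_l|\leq C$, and that any two of the pairs of letters $(\alpha_l,\beta_l)$ are equal or disjoint. Then $\gen{X\mid r_1,\dots,r_s}$ is torsion-free and hyperbolic.

$(2)$ If $u_l,u_l'$ are positive words of length at most $C$, then the words $u_lW_l(\alpha,\beta)u_l'$, $1\leq l\leq s$, form a basis of the subgroup they generate in the ambient free group.

$(3)$ For any group $\Omega$, any $I\subseteq\{1,\dots,s\}$ and any elements $\omega_l\in\Omega$, the natural map
$$
\Omega\longrightarrow \gen{\Omega,\alpha,\beta\mid W_l(\alpha,\beta)=\omega_l,\ l\in I}
$$
is injective.
\end{lem}

\begin{proof}
Each block $(\alpha\beta)^j\beta$ has length at most $3(s+1)L$. Hence a subword of some $W_l$ of length at least $\ell=9(s+1)L$ contains two consecutive blocks, and so it contains a word $\beta\beta(\alpha\beta)^j\beta$. Such a word occurs only once in $W_1,\dots,W_s$. Since the $W_l$ are positive, they have no common subword with their inverses. Moreover each $W_l$ has at least $2L^2$ syllables.

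$(1)$ Consider a word $p$ which occurs at two different places in the cyclic words $r_l^{\pm1}$. Delete the letters of $p$ which belong to a part $u_l^{\pm1}$ in one of the two occurrences. At most $2C$ letters are deleted and at most three subwords remain, each of length less than $\ell$. Thus $|p|\leq 3\ell+2C$, which is linear in $L$. For large $L$ the presentation therefore satisfies $C'(1/6)$, and no relator is a proper power. This gives the conclusion.

$(2)$ A common prefix or suffix of two of these words has length at most $\ell+2C$. For large $L$ this is less than half of the length of either word, so the family is Nielsen reduced.

$(3)$ Regard the words $\omega_l^{-1}W_l$ as relators over the free product $\Omega*\gen\alpha*\gen\beta$. A piece, deprived of its first and last syllables, occurs at two different places in the cyclic relators and their inverses. As in $(1)$, its number of syllables is bounded by a linear function of $L$, independently of $\Omega$ and of the $\omega_l$. Hence the condition $C'(1/6)$ for free products holds for large $L$, and the factors embed in the quotient \cite[Chapter V, Section 9]{LS}.
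\end{proof}

\subsection{Register machines}

We use Conway's arithmetic encoding of register machines \cite{Conway}, in the following form.

\begin{lem}\label{collatz} Let $S\subseteq\N$ be recursively enumerable. There exist $m\geq 2$, a set $J\subseteq\{0,\dots,m-1\}$, integers $p_r,q_r\geq0$ for $r\in\{0,\dots,m-1\}\setminus J$, and a computable function $\nu:\N\to\N$ with the following property. Let $f$ be the partial function on $\N$ defined by
$$
f(jm+r)=jp_r+q_r\qquad (j\geq 0,\ 0\leq r<m,\ r\notin J).
$$
Then $n\in S$ if and only if some iterate $f^i(\nu(n))$, $i\geq 0$, has its residue modulo $m$ in $J$.
\end{lem}

\begin{proof}
Take a deterministic register machine which halts exactly on the inputs in $S$ \cite{Minsky}. Assign distinct primes $\pi_i$ to the registers and $\rho_l$ to the instructions, including the halting instruction, and let $m$ be the product of all these primes. Encode the state with current instruction $l$ and register contents $(n_i)$ by $\rho_l\prod_i\pi_i^{n_i}$. Let $\nu(n)$ be the code of the initial state on input $n$.

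Suppose that $r$ is divisible by exactly one $\rho_l$, and that $l$ is not the halting instruction. On codes congruent to $r$, a step of the machine is the multiplication by a fraction $u/v$ depending only on $r$. Here $v$ is $\rho_l$ or $\rho_l\pi_i$, and it divides both $m$ and $r$. Set $p_r=mu/v$ and $q_r=ru/v$. Put all the other residues in $J$.
\end{proof}

\section{Two-generated subgroups}

Throughout this section $\G$ is a noncyclic torsion-free hyperbolic group. Theorem \ref{main3} is obvious for cyclic groups, so it follows from the next statement.

\begin{thm}\label{two} There exist finitely many groups $H_1,\dots,H_d$ and an algorithm which, given $g,h\in\G$, returns an index $i$ such that $\gen{g,h}\cong H_i$.
\end{thm}

The subgroup $\gen{g,h}$ depends only on $g$ and on the double coset $\gen gh\gen g$. We begin by studying these double cosets.

\begin{lem}\label{dcoset} Suppose that $g,c\in\G$ do not commute. There exist $\varepsilon>0$ and $K$ such that $|g^icg^j|\geq\varepsilon(|i|+|j|)-K$ for all $i,j\in\mathbb Z$.
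\end{lem}

\begin{proof}
Since the centralizer of $g$ is malnormal, the sets $\{g^+,g^-\}$ and $\{cg^+,cg^-\}$ are disjoint. Hence the products $(g^{-i}\cdot cg^j)$ are bounded. Now use the equality $|g^icg^j|=|g^{-i}|+|cg^j|-2(g^{-i}\cdot cg^j)$.
\end{proof}

\begin{prop}\label{finite} Let $g\neq1$. The elements $h$ such that $\gen{g,h}$ is not free of rank $2$ form a finite union of double cosets of $\gen g$.
\end{prop}

\begin{proof}
Otherwise there is a sequence $(h_n)$ of such elements in pairwise distinct double cosets. Choose each $h_n$ of minimal length in its double coset. After extraction, $h_n\to\xi^+$ and $h_n^{-1}\to\xi^-$ for some $\xi^\pm\in\partial\G$.

Minimality gives $(g^j\cdot h_n)\leq|g^j|/2$ for all $j$ and $n$. If $\xi^+=g^+$, then $\liminf_n(g^j\cdot h_n)\geq|g^j|-K$ for all $j>0$, with $K$ independent of $j$, and this is impossible for large $j$. The same argument applies to $g^-$ and to $\xi^-$. Thus neither $\xi^+$ nor $\xi^-$ is fixed by $g$.

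Multiplying all the $h_n$ on the left by one power of $g$, we may assume that $\xi^+$ and $\xi^-$ are either equal or in different $\gen g$-orbits. Choose open neighborhoods $U^\pm$ of $\xi^\pm$, disjoint if $\xi^+\neq\xi^-$, such that $U=U^+\cup U^-$ satisfies $g^jU\cap U=\emptyset$ for all $j\neq0$.

\medskip
\noindent\textbf{Claim.} \textit{For all large $n$ and all $j\neq0$, we have $h_n^j(\partial\G\setminus U)\subseteq U$.}

\medskip
If $\xi^+\neq\xi^-$, this follows by iterating the inclusions of the convergence property. Suppose that $\xi^+=\xi^-=\xi$. By the same inclusions, both fixed points of $h_n$ tend to $\xi$. If the claim fails, then along a subsequence there are nontrivial powers $\gamma_n$ of $h_n$ with $\gamma_n(\partial\G\setminus U)\not\subseteq U$. Both fixed points of $\gamma_n$ tend to $\xi$, so $(\gamma_n)$ has no constant subsequence. Hence we may assume that $\gamma_n\to\eta^+$ and $\gamma_n^{-1}\to\eta^-$ with $\eta^\pm\in\partial\G$.

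Assume that $\eta^+\neq\eta^-$ and take disjoint closed neighborhoods $N^\pm$ of these points. For large $n$ we have $\gamma_nN^+\subseteq N^+$ and $\gamma_n^{-1}N^-\subseteq N^-$, so $\gamma_n^+\in N^+$ and $\gamma_n^-\in N^-$. This is impossible, since both points tend to $\xi$. Hence $\eta^+=\eta^-$. The fixed points of $\gamma_n$ tend to this point, which is therefore $\xi$. But then $\gamma_n(\partial\G\setminus U)\subseteq U$ for large $n$, a contradiction. The claim is proved.

\medskip
The ping-pong lemma, applied to $U$ and its complement, now shows that $\gen{g,h_n}$ is free of rank $2$ for large $n$. This contradicts the choice of $h_n$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{two}.} Let $M$ be given by Theorem \ref{arz} for pairs. For each $g\neq 1$ with $|g|\leq M$, choose a representative $c$ of each double coset of $\gen g$ for which $\gen{g,c}$ is neither abelian nor free. By Proposition \ref{finite} this gives a finite list of pairs $(g,c)$. The groups $H_i$ are the trivial group, $\mathbb Z$, the free group $F_2$, and the groups $\gen{g,c}$ from the list. The algorithm stores the list and the corresponding constants of Lemma \ref{dcoset}, which we take to be rational.

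Let $g,h$ be given. The word problem settles the case where they commute. Otherwise let $\varphi:F_2\to\G$ send the basis to $(g,h)$, and run two searches in parallel.

The first search looks for a certificate that $\varphi$ is a quasi-isometric embedding. By the local-to-global principle for quasigeodesics \cite[Chapter 3]{CDP}, from an integer $\lambda\geq1$ and from $|g|,|h|$ one can compute a number $R$ with the following property: if $|\varphi(w)|\geq|w|/\lambda-\lambda$ for all reduced words $w$ of length at most $R$, then $\varphi$ is a quasi-isometric embedding. We test $\lambda=1,2,\dots$ in turn. If a test succeeds, then $\varphi$ is injective and we return $F_2$. If $\gen{g,h}$ is free and quasiconvex, then $(g,h)$ is a basis of it and some test succeeds.

The second search applies Nielsen transformations and simultaneous conjugations to $(g,h)$, looking for a pair $(g',h')$ with $|g'|\leq M$. If it finds one, we test whether $h'\in\gen{g'}c\gen{g'}$ for each pair $(g',c)$ in the list. Lemma \ref{dcoset} bounds the exponents which have to be tried. We return $\gen{g',c}$ if the answer is positive for some $c$, and $F_2$ otherwise.

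By Theorem \ref{arz}, at least one of the searches stops. \qed

\bigskip
Proposition \ref{finite} has another consequence, which will give the optimal value of $k$ in Theorem \ref{main1}.

\begin{cor}\label{tuple} Let $k\geq3$ and let $A$ be a noncyclic $k$-generated subgroup of $\G$. Then $A$ has a generating tuple $(a_1,\dots,a_k)$ such that $\gen{a_1,a_2}$ is free of rank $2$.
\end{cor}

\begin{proof}
Let $(b_1,\dots,b_k)$ generate $A$, ordered so that $b_1$ and $b_2$ do not commute. Since $\gen{b_1,b_2}$ contains a free group of rank $2$, the number of elements of length at most $R$ in $b_3\gen{b_1,b_2}$ grows exponentially with $R$. A double coset $\gen{b_1}c\gen{b_1}$ has $O(R^2)$ such elements; this follows from Lemma \ref{dcoset} if $c$ does not commute with $b_1$, and it is clear otherwise. By Proposition \ref{finite}, there exists $w\in\gen{b_1,b_2}$ such that $\gen{b_1,b_3w}$ is free of rank $2$. Take the tuple $(b_1,b_3w,b_2,b_4,\dots,b_k)$.
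\end{proof}

\section{Inclusions \& free products}

This section provides the group which will be glued to $G$ in the proof of Theorem \ref{main1}.

\begin{thm}\label{gadget} Let $S\subseteq\N$ be recursively enumerable. There exist a torsion-free hyperbolic group $G_0$, free subgroups $D,E\leq G_0$ of rank $2$ and a computable sequence $(c_n)_{n\in\N}$ in $G_0$ such that:

$(1)$ if $n\in S$, then $D^{c_n}\leq E$;

$(2)$ if $n\notin S$, then the natural map $E*D^{c_n}\to G_0$ is injective.
\end{thm}

The construction has two steps. We first simulate the function $f$ of Lemma \ref{collatz} in an HNN-extension $Q$, with one stable letter for each residue, as Aanderaa and Cohen do for modular machines \cite{AC}. We then add free groups which are conjugated into one another along the edges of a finite automaton. The insertion of long words in the relators goes back to Rips \cite{Rips}. The idea of letting the other letters conjugate these words in one direction only, so that the distorted subgroup stays free, is used in \cite{DR}; earlier free subgroups of very large distortion appear in \cite{BDR}.

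Fix $m,J,p_r,q_r,\nu$ and $f$ as in Lemma \ref{collatz}, and set $p_r=q_r=0$ for $r\in J$.

\bigskip
\noindent\textbf{Convention.} \textit{In the relations below, each symbol $W_*$ stands for one of the words $W_l$, and no index $l$ is used in two relations. The number $s$ of relations and the lengths of their remaining parts do not depend on $L$. We take $L$ large enough for Lemma \ref{words}.}

\bigskip
Let $F$ be the free group on $a,b,x,y,z$. For $0\leq r<m$, let $M_r$ be the subgroup with basis
$$
x^m,\qquad x^iax^{-i},\quad x^ibx^{-i}\quad(0\leq i<m),\qquad x^ry.
$$
This is indeed a basis: all its elements but the last form a Schreier basis of a subgroup of index $m$ in $\gen{a,b,x}$. Set $y_r=y$ if $r\notin J$ and $y_r=z$ if $r\in J$. Define $\varphi_r:M_r\to F$ by
\begin{align*}
\varphi_r(x^m)&=x^{p_r}W_*(a,b), & \varphi_r(x^iax^{-i})&=W_*(a,b),\\
\varphi_r(x^ry)&=x^{q_r}W_*(a,b)\,y_r, & \varphi_r(x^ibx^{-i})&=W_*(a,b).
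\end{align*}
By Lemma \ref{words}(2), $\varphi_r$ is injective. Hence we can form the multiple HNN-extension
$$
Q=\gen{F,t_0,\dots,t_{m-1}\mid t_r^{-1}ut_r=\varphi_r(u),\ u\hbox{ in the basis of }M_r,\ 0\leq r<m}.
$$

Let $\chi:Q\to\mathbb Z$ be the homomorphism which sends $y$ and $z$ to $1$ and the other generators to $0$. For $g\in F$, let $|g|_x$ be the exponent sum of $x$ in $g$. Checking on the basis, we get
\begin{equation}\label{cong}
|g|_x\equiv r\chi(g)\pmod m\qquad\hbox{for all }g\in M_r.
\end{equation}
A \textit{configuration of value $N$} is a word $wy$, where $w$ is a positive word in $a,b,x$ and $|w|_x=N$. A \textit{final word} is a word $wz$, where $w$ is a positive word in $a,b,x$.

\begin{lem}\label{step} Let $c$ be a configuration of value $N$. Then $c\in M_r$ if and only if $N\equiv r\pmod m$. In that case $\varphi_r(c)$ is a configuration of value $f(N)$ if $r\notin J$, and a final word if $r\in J$.
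\end{lem}

\begin{proof}
The congruence is necessary by \eqref{cong}. Suppose that $N=jm+r$. Rewrite $c$ from left to right, using $x^ia=(x^iax^{-i})x^i$ and $x^ib=(x^ibx^{-i})x^i$ for $0\leq i<m$, and splitting off a factor $x^m$ whenever the exponent reaches $m$. This expresses $c$ as a positive product of basis elements of $M_r$, in which $x^m$ occurs $j$ times and $x^ry$ occurs once, at the end. Hence $\varphi_r(c)=w'y_r$, where $w'$ is a positive word in $a,b,x$ and $|w'|_x=jp_r+q_r$.
\end{proof}

Let $\mathcal R$ be the set of elements of $Q$ of the form $\tau v\sigma^{-1}$, where $\tau,\sigma$ are positive words in the letters $t_r$ and $v$ is a final word. Set $c_n=x^{\nu(n)}y$.

\begin{prop}\label{rational} $(1)$ We have $c_n\in\mathcal R$ if and only if $n\in S$.

$(2)$ An element of $\mathcal R$ determines the triple of words $(\tau,v,\sigma)$.
\end{prop}

\begin{proof}
We use the Bass--Serre tree of $Q$. The edge joining the vertices $F$ and $t_rF$ has stabilizer $M_r$. For a positive word $\tau$ in the $t_r$, the geodesic from $F$ to $\tau F$ passes through the vertices given by the prefixes of $\tau$. We also use the retraction of $Q$ onto the free group on the $t_r$ which kills $F$.

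$(1)$ If $n\in S$, repeated use of Lemma \ref{step} gives a positive word $\tau$ such that $\tau^{-1}c_n\tau$ is a final word. So $c_n\in\mathcal R$.

Conversely, let $c_n=\tau v\sigma^{-1}$. The retraction gives $\sigma=\tau$; write $\tau=t_{r_1}\cdots t_{r_d}$. The element $c_n$ fixes $F$ and $\tau F$, hence the geodesic between them. Therefore the elements $g_0=c_n$ and $g_i=t_{r_i}^{-1}g_{i-1}t_{r_i}$ satisfy $g_{i-1}\in M_{r_i}$ and $g_i=\varphi_{r_i}(g_{i-1})$, and $g_d=v$. By Lemma \ref{step}, as long as $r_1,\dots,r_i\notin J$, the element $g_i$ is a configuration of value $f^i(\nu(n))$. Since $v$ is not a configuration, there is a least $i$ with $r_{i+1}\in J$. Then $f^i(\nu(n))\equiv r_{i+1}\pmod m$, so $n\in S$.

$(2)$ Suppose that $\tau v\sigma^{-1}=\tau'v'\sigma'^{-1}$. The retraction gives $\tau\sigma^{-1}=\tau'\sigma'^{-1}$. If $\tau_0\sigma_0^{-1}$ is the reduced form of this word, there are positive words $\kappa,\kappa'$ such that
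$$
\tau=\tau_0\kappa,\quad \sigma=\sigma_0\kappa,\quad \tau'=\tau_0\kappa',\quad\sigma'=\sigma_0\kappa'.
$$
Thus $\kappa v\kappa^{-1}=\kappa'v'\kappa'^{-1}$. If $\kappa=\kappa'$, then $v=v'$ and we are done.

Suppose that $\kappa\neq\kappa'$, and remove their longest common prefix. The element $g=\kappa v\kappa^{-1}=\kappa'v'\kappa'^{-1}$ fixes the geodesic from $\kappa F$ to $\kappa'F$, which now passes through $F$. By symmetry we may assume that $\kappa$ is nonempty, with first letter $t_r$. Then $g\in M_r$. If $\kappa'$ is empty, then $v'=g\in M_r$, which is impossible since the basis of $M_r$ does not involve $z$. Otherwise $\kappa'$ begins with a letter $t_{r'}\neq t_r$, and $g\in M_r\cap M_{r'}$. Since $\chi(g)=1$, the congruence \eqref{cong} gives $r=r'$, a contradiction.
\end{proof}

We pass to the second step. Let $\mathcal A$ be the directed graph with vertices $0,1,2,3$ and with the following edges $e$, each carrying a label $g_e\in Q$:
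\begin{itemize}
\item an edge $0\to1$ and an edge $1\to2$, both with the trivial label, and an edge $2\to3$ with label $z$;
\item loops at $1$ with labels $t_0,\dots,t_{m-1}$;
\item loops at $2$ with labels $a,b,x$;
\item loops at $3$ with labels $t_0^{-1},\dots,t_{m-1}^{-1}$.
\end{itemize}
All paths are directed, and the label of a path is the product in $Q$ of the labels of its edges. The labels of the paths from $0$ to $3$ are the elements of $\mathcal R$. By Proposition \ref{rational}(2), distinct paths from $0$ to $3$ have distinct labels.

Let $G_0$ be obtained from $Q$ by adding generators $\alpha_i,\beta_i$ for $0\leq i\leq3$ and, for each edge $e:i\to j$ of $\mathcal A$, the two relations
\begin{equation}\label{rel}
g_e^{-1}\alpha_ig_e=W_*(\alpha_j,\beta_j),\qquad g_e^{-1}\beta_ig_e=W_*(\alpha_j,\beta_j).
\end{equation}
Denote the two words used here by $W_{e,\alpha}$ and $W_{e,\beta}$. The relations of $Q$ together with \eqref{rel} form a presentation as in Lemma \ref{words}(1); note that $i\neq j$ when the label is trivial, so the relators are cyclically reduced. Hence $G_0$ is torsion-free and hyperbolic. Set
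$$
D=\gen{\alpha_0,\beta_0},\qquad E=\gen{\alpha_3,\beta_3}.
$$

To study these subgroups we unfold $\mathcal A$ over $Q$. Let $\mathcal D$ be the directed graph with vertex set $V=\{0,1,2,3\}\times Q$, and with an edge of type $e$ from $(i,g)$ to $(j,gg_e)$ for each edge $e:i\to j$ of $\mathcal A$ and each $g\in Q$.

\begin{lem}\label{unique} There is at most one path from one given vertex of $\mathcal D$ to another. In particular, $\mathcal D$ has no nontrivial closed path.
\end{lem}

\begin{proof}
Two distinct paths from $(i,g)$ to $(j,g')$ project to distinct paths of $\mathcal A$ from $i$ to $j$, both with label $g^{-1}g'$. Extend them by the same path from $0$ to $i$ and by the same path from $j$ to $3$. We get distinct paths from $0$ to $3$ with the same label, which is impossible.
\end{proof}

For $U\subseteq V$, let $K(U)$ be the group with generators $\alpha_v,\beta_v$ $(v\in U)$ and with relations
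$$
\alpha_v=W_{e,\alpha}(\alpha_{v'},\beta_{v'}),\qquad \beta_v=W_{e,\beta}(\alpha_{v'},\beta_{v'})
$$
for each edge $v\to v'$ of type $e$ having both ends in $U$. Call $U$ \textit{closed} if every edge which ends in $U$ also starts in $U$.

\begin{prop}\label{closed} If $U$ is closed, the natural map $K(U)\to K(V)$ is injective.
\end{prop}

\begin{proof}
The group $K(V)$ is the direct limit of the groups $K(U\cup U')$, where $U'$ ranges over the finite subsets of $V\setminus U$. Fix such a subset. By Lemma \ref{unique}, its elements can be listed as $v_1,\dots,v_d$ in such a way that there is no edge from $v_i$ to $v_j$ when $j\leq i$. Set $U_0=U$ and $U_i=U\cup\{v_1,\dots,v_i\}$.

Since $U$ is closed, no edge goes from $v_i$ to a vertex of $U_i$. Moreover, the edges which end at $v_i$ have pairwise distinct types. Hence $K(U_i)$ is obtained from $K(U_{i-1})$ by adding two generators $\alpha,\beta$ and relations $W_l(\alpha,\beta)=\omega_l$, with pairwise distinct indices $l$ and with $\omega_l\in K(U_{i-1})$. By Lemma \ref{words}(3), each map $K(U_{i-1})\to K(U_i)$ is injective. The proposition follows.
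\end{proof}

\noindent\textbf{Proof of Theorem \ref{gadget}.} The group $Q$ acts on $\mathcal D$ by left multiplication, preserving the types of edges, and so it acts on $K(V)$. By \eqref{rel}, there is a homomorphism
$$
\theta:G_0\longrightarrow K(V)\rtimes Q
$$
which is the identity on $Q$ and sends $\alpha_i,\beta_i$ to $\alpha_{(i,1)},\beta_{(i,1)}$. It sends $g\alpha_ig^{-1},g\beta_ig^{-1}$ to $\alpha_{(i,g)},\beta_{(i,g)}$ for every $g\in Q$.

No edge ends at a vertex $(0,g)$. So the set $\{(0,1)\}$ is closed, and Proposition \ref{closed} shows that $\theta(\alpha_0),\theta(\beta_0)$ satisfy no relation. Hence $D$ is free of rank $2$.

Let $o=(3,1)$ and let $U$ be the set of vertices from which there is a path to $o$, including $o$ itself. This set is closed. By Lemma \ref{unique}, each vertex of $U$ other than $o$ is the origin of exactly one edge ending in $U$, and $o$ is the origin of none. Thus the relations of $K(U)$ merely define each generator $\alpha_v,\beta_v$, $v\neq o$, in terms of the generators at the next vertex on the path to $o$. Therefore $K(U)$ is free with basis $\alpha_o,\beta_o$. By Proposition \ref{closed}, $E$ is free of rank $2$.

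Suppose that $n\in S$. By Proposition \ref{rational}(1), $c_n$ is the label of a path from $0$ to $3$ in $\mathcal A$. Applying \eqref{rel} along this path, we get $D^{c_n}\leq E$.

Suppose that $n\notin S$, and let $v=(0,c_n^{-1})$. A path from $v$ to $o$ would have label $c_n$, so $v\notin U$ by Proposition \ref{rational}(1). The set $U\cup\{v\}$ is closed, and no edge joins $v$ and $U$. Hence $K(U\cup\{v\})$ is free with basis $\alpha_o,\beta_o,\alpha_v,\beta_v$, and it embeds in $K(V)$. These four elements are the images under $\theta$ of $\alpha_3,\beta_3,\alpha_0^{c_n},\beta_0^{c_n}$, which therefore satisfy no relation in $G_0$. This proves $(2)$. \qed

\section{Undecidable properties \& immutability}

We now glue the group of the previous section to a given hyperbolic group.

\bigskip
\noindent\textbf{Proof of Theorem \ref{main1}.} By Corollary \ref{tuple}, $A$ has a generating tuple $(a_1,\dots,a_k)$ such that $B=\gen{a_1,a_2}$ is free of rank $2$. Let $G_0,D,E$ and $(c_n)$ be given by Theorem \ref{gadget}. By Theorem \ref{kap}, we can identify $E$ with a subgroup of $B$ which is malnormal and quasiconvex in $G$. Set
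$$
\G=G*_EG_0.
$$
This group is torsion-free, and it is hyperbolic by Theorem \ref{comb}. Choose $d_3,\dots,d_k\in D$ which form a basis of the subgroup they generate, and set
$$
\bar h_n=(a_1,\ a_2,\ d_3^{c_n}a_3,\ \dots,\ d_k^{c_n}a_k).
$$
Words representing the entries of $\bar h_n$ can be computed from $n$.

If $n\in S$, then $d_i^{c_n}\in E\leq\gen{a_1,a_2}$ for every $i$. Hence $\bar h_n$ generates $A$.

If $n\notin S$, the normal form theorem for amalgamated products and Theorem \ref{gadget}(2) give
$$
\gen{G,D^{c_n}}=G*_E\gen{E,D^{c_n}}=G*_E(E*D^{c_n})=G*D^{c_n}.
$$
In particular, $(a_1,a_2,d_3^{c_n},\dots,d_k^{c_n})$ is a basis of a free group. The free product $G*\gen{d_3^{c_n},\dots,d_k^{c_n}}$ has an automorphism which fixes $G$ pointwise and sends each $d_i^{c_n}$ to $d_i^{c_n}a_i$. It sends the above basis to $\bar h_n$, which is therefore also a basis of a free group. \qed

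\bigskip
\noindent\textbf{Proof of Theorem \ref{main2}.} Suppose that $\mathcal P$ is constant on $\mathcal S_k$. In a torsion-free hyperbolic group, a tuple generates a cyclic group if and only if its entries commute. So the word problem decides whether a $k$-tuple generates the trivial group, an infinite cyclic group or a group in $\mathcal S_k$, and this decides $\mathcal P$.

Suppose that $\mathcal P$ is not constant on $\mathcal S_k$. The free group $F_k$ belongs to $\mathcal S_k$, so there exists $A\in\mathcal S_k$ such that exactly one of $A$ and $F_k$ has $\mathcal P$. Apply Theorem \ref{main1} to $A$ and to a recursively enumerable set $S$ which is not recursive. If $\mathcal P$ were $k$-decidable in the resulting group $\G$, then $S$ would be recursive. \qed

\bigskip
The following statement contains Theorem \ref{main4}. Its second part gives a negative answer to \cite[Question 7.11]{GW1}, which asks whether the membership problem is solvable for finitely presentable immutable subgroups.

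\begin{thm}\label{imm} Let $S\subseteq\N$ be recursively enumerable. There exists a torsion-free hyperbolic group $\G$ with the following properties.

$(1)$ There is a computable sequence of triples $\bar h_n$ of $\G$ such that $\gen{\bar h_n}$ is immutable if and only if $n\in S$.

$(2)$ There are a finitely presented immutable subgroup $A\leq\G$ and a computable sequence of elements $g_n\in\G$ such that $g_n\in A$ if and only if $n\in S$.
\end{thm}

We need a consequence of Sela's work, whose proof is written out by Groves and Wilton.

\begin{thm}\label{split}\emph{\cite{Sela}, \cite[Theorem 3.9]{GW1}} Let $A$ be a finitely generated, nonabelian, freely indecomposable group. If $A$ has infinitely many pairwise nonconjugate embeddings into a torsion-free hyperbolic group, then $A$ splits over a cyclic subgroup which has infinite index in the vertex groups. \qed
\end{thm}

\noindent\textbf{Proof of Theorem \ref{imm}.} Let $A$ be a two-generated fundamental group of a closed orientable hyperbolic $3$-manifold; a hyperbolic Dehn filling of the figure-eight knot complement will do. Apply Theorem \ref{main1} with $G=A$ and $k=3$, and keep the notation of its proof.

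\medskip
\noindent\textbf{Claim 1.} \textit{The subgroup $A$ is immutable in $\G$.}

\medskip
Suppose that $A$ has a nontrivial one-edge splitting over a trivial or infinite cyclic group. The vertex groups have infinite index in $A$, so they are fundamental groups of noncompact aspherical $3$-manifolds and their third homology vanishes. The second homology of the edge group vanishes too. The Mayer--Vietoris sequence then gives $H_3(A;\mathbb Z)=0$, whereas $H_3(A;\mathbb Z)=\mathbb Z$. Hence $A$ has no such splitting, and the claim follows from Theorem \ref{split}.

\medskip
\noindent\textbf{Claim 2.} \textit{A free subgroup of $\G$ of rank $3$ is not immutable.}

\medskip
Let $(h_1,h_2,h_3)$ be a basis. For each $j\geq1$, sending it to $(h_1^j,h_2,h_3)$ defines an embedding into $\G$. These embeddings are pairwise nonconjugate, since the elements $h_1^j$ have pairwise distinct stable translation lengths. The claim is proved.

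\medskip
The two claims and Theorem \ref{main1} give $(1)$. For $(2)$, take $g_n=d_3^{c_n}$. If $n\in S$, then $g_n\in E\leq A$. If $n\notin S$, then $\gen{A,g_n}=A*\gen{g_n}$, so $g_n\notin A$. \qed

\bigskip
We close with an application to endomorphisms.

\begin{cor} There exists a torsion-free hyperbolic group for which no algorithm decides whether an endomorphism, given by the images of the generators, is injective.
\end{cor}

\begin{proof}
Apply Theorem \ref{main1} with $A=G=F_2$, with $k=3$ and with $S$ not recursive. Write $\bar h_n=(h_{n,1},h_{n,2},h_{n,3})$. Let $\psi_n$ be the endomorphism of $\G*F(x_1,x_2,x_3)$ which fixes $\G$ pointwise and sends $x_i$ to $h_{n,i}^{x_1}$. The subgroups $\G$ and $\G^{x_1}$ generate their free product. Hence $\psi_n$ is injective if and only if $\bar h_n$ is a basis of a free group, that is, if and only if $n\notin S$.
\end{proof}

\end{document}
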